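\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{{\sf E}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\title{Negative correlation for forests in almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Kahn and of Grimmett and Winkler says that any two edges are
negatively correlated in the uniform random forest of a finite graph. We prove
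it for every large graph in which each pair of vertices has linearly many common
neighbors. It therefore holds for almost all graphs, and for all large
$n$-vertex graphs of minimum degree at least $(1/2+\varepsilon)n$. In these
graphs any bounded number of edges are in fact conditionally negatively
associated.

We also prove the conjecture for $G(n,p)$ with $p\ge 2\sqrt{(\log n)/n}$, and up
to a factor $1+O(d^{-4})$ for all expanders of degree $d$. The conjecture for
arbitrary graphs is not settled here.
\end{abstract}

\section{Introduction}\label{Intro}

A {\em forest} of a finite graph $G=(V,E)$ is a set $F\subseteq E$ containing no
cycle. Its {\em trees} are the components of $(V,F)$, isolated vertices
included. Given positive weights $w_e$, put $w^F=\prod_{e\in F}w_e$ and
$Z=Z(G)=\sum_F w^F$, and choose $F$ with probability $w^F/Z$. When all weights
are 1 we speak of the {\em uniform forest}.

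We will use three notions of negative dependence. Events $\A,\B$ are
{\em negatively correlated} if $\Pr(\A\B)\le\Pr(\A)\Pr(\B)$. A family of binary
variables is {\em negatively associated} (NA) if increasing events determined by
disjoint subfamilies are always negatively correlated. It is
{\em conditionally negatively associated} (CNA) if it stays NA after conditioning
on the values of any of its members. We apply these terms to edges through the
indicators $\one_{\{e\in F\}}$.

\begin{conj}[\cite{Kahn,GW}]\label{Fconj}
In the uniform forest of any finite graph, any two distinct edges are negatively
correlated.
\end{conj}

This is a standard test problem for the theory of negative dependence called for
by Pemantle \cite{Pem}. The most successful part of that theory concerns
strongly Rayleigh measures \cite{BBL}, those with stable generating polynomials.
It covers spanning trees, but two natural examples lie outside it.

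One is the competing urns model. Kahn and Neiman \cite{KN} proved that it is CNA
for identical balls, and their question about nonidentical balls was answered by
Chan \cite{Chan}. The other is the uniform forest, which fails to be strongly
Rayleigh already for a triangle, since $1+3x+3x^2$ has nonreal zeros. For forests
even the pairwise statement has resisted.

Conjecture \ref{Fconj} is known for graphs with at most eight vertices \cite{GW}
and for series-parallel graphs \cite{SW,Wagner}. Stark \cite{Stark} proved it for
large complete graphs, Gupta \cite{Gupta} for all complete graphs, and Cao and Fu
\cite{CF} for complete bipartite graphs. There are partial results for a fixed
graph whose common edge weight tends to infinity \cite{Huang,CR}, and results for
the related random-cluster model on regular graphs of high degree \cite{TZ}. For
all graphs the inequality holds up to a factor 2 \cite{BH}. To our knowledge,
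then, the conjecture itself has been confirmed only for graphs that are very
small, very thin or very symmetric. Our main result covers the typical graph.

\begin{thm}\label{Main}
For all $\varepsilon>0$ and $k$ there is an $n_0$ with the following property.
If $G$ has $n\ge n_0$ vertices, and every two of them have at least
$\varepsilon n$ common neighbors, then any $k$ edges of $G$ are CNA in the uniform
forest. In particular $G$ satisfies Conjecture \ref{Fconj}.
\end{thm}

The hypothesis holds, with $\varepsilon=1/5$, for all but a vanishing fraction of
the graphs on $n$ labeled vertices. It also holds whenever the minimum degree is at
least $(1+\varepsilon)n/2$, and for large Paley graphs.

Theorem \ref{Main} comes from a quantitative statement that does not require $G$
to be dense. Let $\lambda(G)$ be the second smallest eigenvalue of the unweighted
Laplacian of $G$.

\begin{thm}\label{Exp}
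For each $K\ge1$ there are $c,C>0$ for which the following is true. Let $d\ge C$,
and let $G$ be a simple graph with maximum degree at most $d$, with
$\lambda(G)\ge d/K$, and with weights in $[1/K,K]$. Let $e,f$ be disjoint edges,
and suppose that some end of $e$ and some end of $f$ have $m\ge 0$ common
neighbors. Then
\begin{equation}\label{ratio}
\Pr(e,f\in F)\le\Big(1-\frac{cm-C}{d^4}\Big)\Pr(e\in F)\Pr(f\in F).
\end{equation}
\end{thm}

So in an expander a {\em constant} number of common neighbors forces negative
correlation, and no pair of edges violates the conjecture by more than a factor
$1+O(d^{-4})$. Adjacent edges need no hypothesis at all (Lemma \ref{adj}).

\begin{cor}\label{Gnp}
If $p\ge 2\sqrt{(\log n)/n}$, then $G(n,p)$ satisfies Conjecture \ref{Fconj} with
probability tending to $1$.
\end{cor}

The difficulty is that the covariance is very small. In a dense graph
$\Pr(e,f\in F)$ has order $n^{-2}$, while the negative term we must detect can
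have order $n^{-5}$. We avoid computing the intermediate terms. Although the forest
polynomial is not stable, we write $Z$ as an exact average of values of stable
polynomials. Stability gives the sign of the dominant part of the covariance, and
rough estimates handle what is left.

Several ingredients are borrowed. Lemma \ref{det} is a form of the fermionic
representation of forests due to Caracciolo, Jacobsen, Saleur, Sokal and
Sportiello \cite{CJSSS}. A real stable extension of the tree determinant to
forests also appears in work of Leake and Li \cite{LL}, who use it to sharpen the
general correlation bound. The tools of Section \ref{Stab} are those of Heilmann
and Lieb \cite{HL}, Lieb and Sokal \cite{LS}, and Marcus, Spielman and Srivastava
\cite{MSS}. Lemma \ref{center} was suggested by the hyperbolic symmetry of the
model \cite{BCHS}, though its proof is elementary. The step from correlation to
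association is the induction of Feder and Mihail \cite{FM}.

\medskip
Section \ref{Setup} reduces Theorem \ref{Exp} to our main inequality,
Proposition \ref{Key}. Section \ref{Stab} develops what we need about stable
polynomials, and Section \ref{Ineq} proves the proposition. Theorem \ref{Main} and
Corollary \ref{Gnp} are derived in Section \ref{Assoc}, and Section \ref{Remks}
lists some questions.

\medskip\noindent
{\bf Some notation.}
Matrices are symmetric, and $A\succeq0$ and $A\succ0$ mean that $A$ is real and
positive semidefinite or positive definite. For a polynomial in a matrix $X$,
$\pa_A$ is the derivative in the direction $A$. For a vector $a$ we write $\pa_a$
for $\pa_{aa^T}$. For an index $k$ we write $\one_k$ for the corresponding basis
vector and $\pa_k$ for $\pa_{\one_k}=\pa/\pa X_{kk}$.

The determinant is affine in every rank-one direction, so $\pa_a^2\det=0$.
Applying this to $a+sb$ and comparing coefficients of $s$ gives the second of the
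rules
\begin{equation}\label{nil}
\pa_a^2=0,\qquad \pa_a\pa_{a+b}=\pa_a\pa_b .
\end{equation}
These hold on every polynomial obtained from $\det$ by translation and
constant-coefficient differential operators, which includes all polynomials to
which we apply them.

Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\Theta(\cdot)$, depend
only on $K$ and may change from line to line. In Sections \ref{Setup} and
\ref{Ineq}, $d$ is assumed large in terms of $K$.

\section{Setting up}\label{Setup}

For a weighted graph $G$ with weighted Laplacian $L$, define a polynomial in a
$V\times V$ matrix $X$ by
\[
Q_G(X)=\prod_{kl\in E}(1-w_{kl}\pa_k\pa_l)\,\det X .
\]
For a forest $F$ and a matrix $Y$, let $Y/F$ be the matrix indexed by the trees of
$F$ whose $(T,T')$ entry is $\sum_{k\in T,\,l\in T'}Y_{kl}$.

\begin{lemma}\label{det}
$Q_G(L+I+Y)=\sum_F w^F\det(I+Y/F)$.
\end{lemma}

\begin{proof}
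We have $L=\sum w_{kl}(\one_k-\one_l)(\one_k-\one_l)^T$. Differentiating a
determinant in the direction of one of these summands merges rows $k,l$ and
columns $k,l$ by addition. It gives zero if $k$ and $l$ have already been merged.
Hence $\det(L+Y)=\sum_Fw^F\det(Y/F)$.

On $\det(Y/F)$, the operator $\pa_k$ deletes the row and column of the tree
containing $k$. So for $M\subseteq E$, the operator $\prod_{kl\in M}\pa_k\pa_l$
gives zero unless the $2|M|$ ends of the edges of $M$ lie in distinct trees of
$F$. In that case $F'=F\cup M$ is a forest with at most one edge of $M$ in each
tree, and the result is the principal minor of $Y/F'$ on the trees that avoid $M$.

Summing over $M$ for fixed $F'$, with the signs $(-1)^{|M|}$, gives
\[
Q_G(L+Y)=\sum_{F'}w^{F'}\det\big(Y/F'-\diag(|E(T)|)\big).
\]
Now replace $Y$ by $I+Y$ and use $|V(T)|-|E(T)|=1$.
\end{proof}

In particular $Z=Q_G(L+I)$. This formula is awkward for estimates, because $L$
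vanishes on constant vectors. The next identity removes that direction.

\begin{lemma}\label{center}
For any probability vector $\xi$ on $V$,
\[
Z=\int_0^\infty te^{-t}\,(\pa_\xi Q_G)(L+I+t\diag\xi)\,dt .
\]
\end{lemma}

\begin{proof}
Fix $F$, and put $\xi_T=\sum_{k\in T}\xi_k$ and $\phi(t)=\prod_T(1+t\xi_T)$. By
Lemma \ref{det}, the coefficient of $w^F$ in
$(\pa_\xi Q_G)(L+I+t\diag\xi)$ is
\[
\phi(t)\sum_T\frac{\xi_T^2}{1+t\xi_T}
=\frac{\phi(t)}{t}\sum_T\Big(\xi_T-\frac{\xi_T}{1+t\xi_T}\Big)
=\frac{\phi(t)-\phi'(t)}{t}.
\]
Finally, $\int_0^\infty e^{-t}(\phi-\phi')\,dt=\phi(0)=1$.
\end{proof}

Now let $G,e,f$ be as in Theorem \ref{Exp}. Write $e=uv$ and $f=u'v'$, where $u$
and $u'$ have $m$ common neighbors. The minimum degree of $G$ is at least
$\lambda(G)/2$, so all degrees are $\Theta(d)$.

Let $Z_{00},Z_{10},Z_{01},Z_{11}$ be the values of $Z$ for the graphs obtained
from $G-e-f$ by identifying the ends of neither edge, of $e$, of $f$, and of both.
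(Parallel edges are merged by adding weights.) Then
$Z=Z_{00}+w_eZ_{10}+w_fZ_{01}+w_ew_fZ_{11}$, and
\begin{equation}\label{cov}
\Pr(e\in F)\Pr(f\in F)-\Pr(e,f\in F)
=\frac{w_ew_f}{Z^2}\,(Z_{10}Z_{01}-Z_{00}Z_{11}).
\end{equation}

Call an edge joining an end of $e$ to an end of $f$ a {\em link}. There are at
most four links, and it is convenient to remove them. Replace each link, of weight
$w$ say, by a path of two edges of weight $a$, where $a^2=w(1+2a)$; thus
$a=\Theta(1)$. This multiplies $Z$ and all four $Z_{ij}$ by $1+2a$, which affects
none of the ratios we consider, so we keep the same names.

Let $B_1$ be the set of new vertices, $B_0=V\setminus\{u,v,u',v'\}$, and
$B=B_0\cup B_1$. Let $p$ and $p'$ denote the vertices obtained by identifying the
ends of $e$ and of $f$. Each of our four graphs consists of the same weighted
graph on $B$, together with at most four pairwise nonadjacent vertices from
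$\{u,v,u',v',p,p'\}$.

For $k$ in this last set, let $b_k\in{\mathbb R}^B$ list the weights of the edges
from $k$ to $B$. Thus $b_p=b_u+b_v$ and $b_{p'}=b_{u'}+b_{v'}$. Put
\[
D_k=\sum_{l\in B}b_k(l)=\Theta(d),\qquad N_k=\diag b_k,\qquad
s_k=1+D_k-\pa_{N_k}-\pa_{b_k}.
\]
Let $Q_B$ be the polynomial $Q$ of the graph induced on $B$. Let $X_B$ be the
$B\times B$ submatrix of $L+I$, which is the same for all four graphs. Take $\xi$
uniform on $B_0$, and for $t\ge0$ define
\[
P_t(Y)=(\pa_\xi Q_B)(X_B+t\diag\xi+Y).
\]

The vertices outside $B$ can be eliminated exactly. Suppose the diagonal entry at
such a vertex $k$ is $x_k$. Since these vertices are nonadjacent, taking a Schur
complement shows that the full determinant is $\prod_k(x_k-\pa_{b_k})$ applied to
the determinant of the $B\times B$ block. The factors of $Q$ coming from edges at
$k$ multiply to $1-\pa_k\pa_{N_k}$, and this turns $x_k-\pa_{b_k}$ into
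$x_k-\pa_{b_k}-\pa_{N_k}$. At $x_k=1+D_k$ we get $s_k$.

So with $S=s_us_v$ and $S'=s_{u'}s_{v'}$, Lemma \ref{center} gives
\begin{equation}\label{mix}
Z_{ij}=\int_0^\infty te^{-t}z_{ij}(t)\,dt,
\end{equation}
where $z_{00},z_{10},z_{01},z_{11}$ are the values at $Y=0$ of
\[
SS'P_t,\qquad s_pS'P_t,\qquad Ss_{p'}P_t,\qquad s_ps_{p'}P_t .
\]
Set
\[
\pi_e=\frac{z_{10}}{z_{00}},\qquad \pi_f=\frac{z_{01}}{z_{00}},\qquad
\pi_{ef}=\frac{z_{11}}{z_{00}},\qquad \gamma=\pi_e\pi_f-\pi_{ef}.
\]
The cases with and without links are handled together by putting
\[
(M,\eta)=\begin{cases}(m,\,1/d)&\text{if }B_1=\emptyset,\\
(d^2,\,1)&\text{if }B_1\ne\emptyset.\end{cases}
\]

\begin{prop}\label{Key}
Uniformly in $t\ge0$:

\smallskip\noindent
{\rm (a)} $z_{00}(t)>0$ and $c\le z_{00}(t)/z_{00}(0)\le Ce^{t/2}$;

\smallskip\noindent
{\rm (b)} $\pi_e,\pi_f=\Theta(d^{-1})$, $\pi_{ef}=\Theta(d^{-2})$, and the
$t$-derivatives of $\pi_e$ and $\pi_f$ are $O(d^{-3})$;

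\smallskip\noindent
{\rm (c)} $\gamma(t)\ge cMd^{-6}\one_{\{t\le1\}}-C\eta d^{-5}$.
\end{prop}

Part (c) is the main inequality. Given the proposition, the theorem follows
quickly.

\begin{proof}[Proof of Theorem \ref{Exp}]
Let $t$ be random with density $te^{-t}z_{00}(t)/Z_{00}$. By (a) this density
lies between $cte^{-t}$ and $Cte^{-t/2}$, so $\Pr(t\le1)\ge c$ and
$\Var t=O(1)$. By (b), $\Cov(\pi_e,\pi_f)=O(d^{-6})$. So (\ref{mix}) and (c) give
\[
\frac{Z_{10}Z_{01}-Z_{00}Z_{11}}{Z_{00}^2}=\E\gamma-\Cov(\pi_e,\pi_f)
\ge cMd^{-6}-C\eta d^{-5}.
\]
If there is no link, the right side is $(cm-C)d^{-6}$. If there is one, it is at
least $cd^{-4}\ge cmd^{-6}$.

By (b) we also have $Z=\Theta(Z_{00})$ and
\begin{equation}\label{small}
\Pr(e\in F)=\Theta(1/d),\qquad \Pr(f\in F)=\Theta(1/d).
\end{equation}
Combining these facts with (\ref{cov}) gives (\ref{ratio}).
\end{proof}

Every edge of $G$ is disjoint from some other edge, so (\ref{small}) holds for all
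edges.

\section{Stable polynomials}\label{Stab}

Call a real polynomial $P$ in a symmetric matrix {\em stable} if $P(Y)\ne0$
whenever $\im Y\succ0$. The determinant is stable. The following facts are
standard, but we include the short proofs.

\begin{lemma}\label{basic}
Let $P$ be stable and $A,A'\succeq0$.

\smallskip\noindent
{\rm (a)} Either $\pa_AP\equiv0$, or $\im(\pa_AP/P)<0$ whenever $\im Y\succ0$. In
the latter case $\pa_AP$ is stable.

\smallskip\noindent
{\rm (b)} For $x>0$ and $w\ge0$, both $(x-\pa_A)P$ and $(1-w\pa_A\pa_{A'})P$ are
stable.

\smallskip\noindent
{\rm (c)} $\pa_AP\cdot\pa_{A'}P\ge P\cdot\pa_A\pa_{A'}P$ at all real points.
\end{lemma}

\begin{proof}
If $\im Y\succ0$, all zeros of $z\mapsto P(Y+zA)$ lie in the open lower
half-plane. So $g=\pa_AP/P$ has $\im g\le0$. By the open mapping theorem, either
$\im g<0$ throughout or $g$ is constant, and comparing degrees shows that a
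constant must be 0. This is (a).

For (b), note that $g\ne x$. Also $\pa_A\pa_{A'}P/P$ is either zero or a product of
two numbers in the open lower half-plane, so it is never a positive real.

For (c), take $Y$ real with $P(Y)\ne0$, and $A'\succ0$. Then
$\im g(Y+isA')\le0$ for $s>0$, so $\pa_{A'}g(Y)\le0$. The general case follows by
continuity.
\end{proof}

By (b), every $Q_G$ is stable. This already settles adjacent edges.

\begin{lemma}\label{adj}
In any weighted graph, two edges with a common end are negatively correlated.
\end{lemma}

\begin{proof}
Let $v$ be the common end, let $b$ list the weights of the edges at $v$, and let
$L$ be the Laplacian of $G-v$. A forest of $G$ is a forest of $G-v$ together with
at most one edge from $v$ to each of its trees. So Lemma \ref{det} gives
$Z(G)=Q_{G-v}(L+I+\diag b)$, and Lemma \ref{basic}(c) applies.
\end{proof}

For a real matrix $X$, say that $P$ is {\em positive above} $X$ if $P(Y)>0$ for
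all $Y\succ X$.

\begin{lemma}\label{above}
{\rm (a)} If $P$ is stable and positive above $X$, and $A\succeq0$, then $\pa_AP$
is identically zero or positive above $X$.

\smallskip\noindent
{\rm (b)} If $Q_G(X+sI)>0$ for all $s>0$, then $Q_G$ is positive above $X$.
\end{lemma}

\begin{proof}
(a) Let $Y\succ X$. For $A\succ0$, the polynomial $z\mapsto P(Y+zA)$ has only real
zeros, and they are negative. So $g=\pa_AP/P$ is nonnegative at $Y$, and by
continuity this holds for all $A\succeq0$. By Lemma \ref{basic}(c), $g$ is
nonincreasing in positive definite directions. So if $g(Y)=0$, then $g$ vanishes on
an open set and $\pa_AP\equiv0$.

(b) Fix $A\succ0$ and let $q(s,r)=Q_G(X+sI+rA)$. For real $r$ this is a monic
polynomial in $s$ with only real zeros. Its largest zero $\zeta(r)$ is continuous
in $r$, and $\zeta(0)\le0$.

Suppose $\zeta(1)>0$. Choose $s\in(0,\zeta(1))$, and let $r_0$ be the first $r>0$
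with $\zeta(r)=s$. On $[0,r_0)$ we have $\pa_sq/q\ge1/(s-\zeta(r))$, which tends to
infinity as $r\to r_0$. But $\pa_sq/q$ is nonincreasing in $r$ there, by Lemma
\ref{basic}(c). This is a contradiction.

So $q(s,1)>0$ for all $s>0$. Since every positive definite matrix has the form
$sI+A$ with $s>0$ and $A\succ0$, we are done.
\end{proof}

Given $P$ with $P(0)\ne0$ and a differential operator $U$, write
$\av U=(UP)(0)/P(0)$. Products of operators then behave much like products of
random variables. The next lemma bounds their moments and covariances.

\begin{lemma}\label{mom}
Let $P$ be stable, satisfy {\rm(\ref{nil})}, and be positive above $-\Lambda$,
where $\Lambda\succ0$. Let $A_1,\dots,A_r\succeq0$ and
$\Pi=\pa_{A_1}\cdots\pa_{A_r}$. Then

\smallskip\noindent
{\rm (a)} $0\le\av\Pi\le\prod_j\av{\pa_{A_j}}$, and
$\av{\pa_{A_j}}\le\tr(\Lambda^{-1}A_j)$;

\smallskip\noindent
{\rm (b)} if $0\preceq N\preceq\delta\Lambda$ with $\delta>0$, then
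$\big|\av{\pa_N\Pi}-\av{\pa_N}\av\Pi\big|\le r\delta\prod_j\av{\pa_{A_j}}$.
\end{lemma}

\begin{proof}
Let $P^{(j)}=\pa_{A_1}\cdots\pa_{A_j}P$, with $P^{(0)}=P$. The bounds involving
$\Pi$ are trivial if $P^{(r)}\equiv0$, so assume otherwise. Then each $P^{(j)}$ is
stable and positive above $-\Lambda$. Put $g_j(z)=P^{(j)}(zN)/P^{(j-1)}(zN)$,
taking $N=0$ in part (a).

We have $\av\Pi=\prod g_j(0)$, and repeated use of Lemma \ref{basic}(c) gives
$0<g_j(0)\le\av{\pa_{A_j}}$. For a vector $a$, we have
$P(-saa^T)=P(0)(1-s\av{\pa_a})$, and this is positive when
$0<s\,a^T\Lambda^{-1}a<1$. So $\av{\pa_a}\le a^T\Lambda^{-1}a$, and (a) follows by
linearity.

The quantity in (b) is the absolute value of $(\prod g_j)'(0)$. Each $g_j$ is a
real rational function that maps the upper half-plane into the closed lower
half-plane, and it is finite and positive on $(-1/\delta,\infty)$. Its partial
fraction expansion therefore has the form
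\[
g_j(z)=\mu_0+\sum_i\frac{\mu_i}{z+\zeta_i},\qquad
\mu_0,\mu_i\ge0,\quad \zeta_i\ge1/\delta .
\]
Hence $|g_j'(0)|\le\delta g_j(0)$, which gives (b).
\end{proof}

\section{The main inequality}\label{Ineq}

We return to the situation of Section \ref{Setup} and prove Proposition \ref{Key}.
Fix $t\ge0$ and let $P=P_t$; brackets $\av\cdot$ refer to this $P$. Put
$\rho=d/(2K^2)$, and let $\Lambda$ be the diagonal matrix with entries $\rho$ on
$B_0$ and $1$ on $B_1$. The next lemma is where expansion is used.

\begin{lemma}\label{gap}
$P$ is stable and positive above $-\Lambda$. If $t\le1$, then $\av{\pa_l}\ge c/d$
for $l\in B_0$, and $\av{\pa_l}\ge c$ for $l\in B_1$.
\end{lemma}

\begin{proof}
The polynomial $\pa_\xi Q_B$ is nonzero, since its part of highest degree is
$\pa_\xi\det$. So it is stable, and hence so is $P$.

Let $\theta=2\sqrt{Kd}$, and let $X_0$ be diagonal with entries $\theta$ on $B_0$
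and $0$ on $B_1$. The vertices of $B_1$ are isolated in $B$. So
$Q_B(X_0+sI)=s^{|B_1|}q_{B_0}$, where for $W\subseteq B_0$ we let $q_W$ be the
weighted matching polynomial of $W$ evaluated at $x=\theta+s$. That is,
$q_\emptyset=1$ and, for $k\in W$,
\[
q_W=x\,q_{W-k}-\sum_{l\in W-k}w_{kl}\,q_{W-k-l}.
\]
Weighted degrees are at most $Kd$. So for $s>0$, induction gives
$q_W\ge\sqrt{Kd}\,q_{W-k}>0$, as in \cite{HL}. By Lemma \ref{above}, $Q_B$ and
$\pa_\xi Q_B$ are positive above $X_0$.

The matrix $X_B$ is block diagonal with respect to $B_0\cup B_1$. Let
$x=(x_0,x_1)$ be orthogonal to $\xi$. Then $x_0$, extended by zero, is a vector on
$V$ with sum zero, so
\[
x^TX_Bx\ge\frac{\lambda(G)}K|x_0|^2+|x_1|^2\ge(\rho+\theta)|x_0|^2+|x_1|^2
=x^T(\Lambda+X_0)x .
\]
So if $Y\succ-\Lambda$ and $X=X_B+t\diag\xi+Y$, then $X-X_0$ is positive definite
on $\xi^\perp$. It follows that $X+s\xi\xi^T\succ X_0$ for large $s$. By
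(\ref{nil}), $\pa_\xi Q_B$ is constant in the direction $\xi\xi^T$, so $P(Y)>0$.

For the lower bounds, choose $l'\in B_0\setminus\{l\}$, and differentiate $P$ with
respect to all diagonal entries other than those at $l$ and $l'$. By Lemma
\ref{basic}(c), this does not increase $\av{\pa_l}$. With $X$ as above, the
resulting polynomial is
\[
\xi_{l'}^2X_{ll}+\xi_l^2X_{l'l'}-2\xi_l\xi_{l'}X_{ll'} .
\]
So $\av{\pa_l}\ge1/(X_{ll}+X_{l'l'}-2X_{ll'})$ if $l\in B_0$, and
$\av{\pa_l}\ge1/X_{ll}$ if $l\in B_1$, the entries being taken at $Y=0$. For
$t\le1$ these denominators are $O(d)$ and $O(1)$ respectively.
\end{proof}

Thus Lemma \ref{mom} applies. Each $b_k$ has $O(d)$ nonzero entries, all $O(1)$, and
at most four of them lie in $B_1$. Hence
\begin{equation}\label{sizes}
\av{\pa_{N_k}}=O(1),\qquad \av{\pa_{b_k}}=O(1),\qquad N_k\preceq C\eta\Lambda .
\end{equation}

\begin{proof}[Proof of Proposition \ref{Key}, parts {\rm (a)} and {\rm (b)}]
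Write $s_k=(1+D_k)(1-\pa_{A_k})$. Then $A_k\succeq0$ and
$\av{\pa_{A_k}}=O(1/d)$. By Lemma \ref{mom}(a), each $z_{ij}(t)$ equals
\[
P_t(0)\cdot\prod_k(1+D_k)\cdot\kappa_{ij}(t),\qquad
\kappa_{ij}=\Big\langle\prod_k(1-\pa_{A_k})\Big\rangle=1+O(1/d),
\]
where $k$ runs over the vertices outside $B$ in the relevant graph.

Let $N=\diag\xi$. The logarithmic derivative of $P_t(0)$ in $t$ is $\av{\pa_N}$,
which lies in $[0,1/\rho]\subseteq[0,1/2]$. This gives (a), and the displayed formula
gives the orders of magnitude in (b).

The $t$-derivative of a moment $\av\Pi$ is $\av{\pa_N\Pi}-\av{\pa_N}\av\Pi$, and
$N\preceq\Lambda/\rho$. So Lemma \ref{mom}(b) gives $\kappa_{ij}'=O(d^{-2})$. Since
$\pi_e$ is a constant of order $1/d$ times $\kappa_{10}/\kappa_{00}$, its derivative
is $O(d^{-3})$. The same holds for $\pi_f$.
\end{proof}

The proof of (c) has three steps. We first replace the contraction of $e$ by a
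single directional derivative, and likewise for $f$. We then show that these
directions are almost positive semidefinite, so that stability determines a sign.
Finally we extract a definite gain from each common neighbor.

\begin{proof}[Proof of Proposition \ref{Key}, part {\rm (c)}]
Center the diagonal operators by setting $\sigma_k=\pa_{N_k}-\av{\pa_{N_k}}$. A
{\em monomial} will mean a product of a bounded number of the operators $\sigma_k$
and $\pa_{b_k}$. By (\ref{sizes}) and Lemma \ref{mom}, every monomial $\Pi$
satisfies
\begin{equation}\label{mono}
\av\Pi=O(1),\qquad\text{and}\qquad
\av\Pi=O(\eta)\ \text{ if $\Pi$ contains a factor }\sigma_k .
\end{equation}

\medskip\noindent
{\em Step 1: linearization.}
Let $\alpha_k=1+D_k-\av{\pa_{N_k}}$, so that $\alpha_k=D_k+O(1)=\Theta(d)$.
Abbreviate $\alpha=\alpha_u$, $\beta=\alpha_v$, $n_1=\pa_{b_u}$, $n_2=\pa_{b_v}$ and
$n_3=\pa_{b_p}$. Then
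\[
s_u=\alpha-\sigma_u-n_1,\qquad s_v=\beta-\sigma_v-n_2,\qquad
s_p=\alpha+\beta-1-\sigma_u-\sigma_v-n_3 .
\]
Define
\[
h=\frac{\alpha+\beta-1}{\alpha\beta},\qquad
H=\frac{\sigma_u}{\alpha^2}+\frac{\sigma_v}{\beta^2}
+h\Big(\frac{n_1}\alpha+\frac{n_2}\beta\Big)-\frac{n_3}{\alpha\beta},\qquad
\Delta=s_p-S(h+H).
\]
Thus $h=O(1/d)$, and the coefficients of $H$ are $O(d^{-2})$.

We expand $S(h+H)$. By (\ref{nil}) we have $n_1^2=n_2^2=0$ and
$n_1n_3=n_2n_3=n_1n_2$. So the terms free of $\sigma_u$ and $\sigma_v$ add up to
\[
(\alpha+\beta-1)\Big(1-\frac{n_1n_2}{\alpha\beta}\Big)-n_3
+n_1n_2\Big(\frac1\alpha+\frac1\beta\Big)
=\alpha+\beta-1-n_3+\frac{n_1n_2}{\alpha\beta}.
\]
The coefficient of $\sigma_u$ alone is $\beta/\alpha-\beta h=-1+1/\alpha$, and that
of $\sigma_v$ alone is $-1+1/\beta$. Every other term involving $\sigma_u$ or
$\sigma_v$ is either a nonconstant term of $S$ times a term of $H$, or a quadratic
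term of $S$ times $h$. In both cases its coefficient is $O(1/d)$.

So $\Delta$ is $-n_1n_2/(\alpha\beta)$ plus a combination, with coefficients
$O(1/d)$, of monomials containing $\sigma_u$ or $\sigma_v$. By (\ref{mono}),
\begin{equation}\label{err}
\av{\Delta\Pi}=O(\eta/d)\qquad\text{for every monomial }\Pi .
\end{equation}
Define $h',H',\Delta'$ in the same way for $f$.

Now consider the bilinear form
\[
\D(U,U')=\av{US'}\av{SU'}-\av{SS'}\av{UU'} .
\]
It vanishes when $U=S$ or $U'=S'$, and $\gamma=\D(s_p,s_{p'})/\av{SS'}^2$. The
coefficients of $S$ and $S'$ are $O(d^2)$, and those of $SH$, $S'H'$, $\Delta$ and
$\Delta'$ are $O(1)$. So (\ref{mono}) and (\ref{err}) give
\[
\D(s_p,s_{p'})=\D(SH+\Delta,\,S'H'+\Delta')=\D(SH,S'H')+O(\eta d^3).
\]
Also $\av{SS'}=\Theta(d^4)$.

Let $\av U^*=\av{SS'U}/\av{SS'}$. This is the bracket belonging to the polynomial
$SS'P$, which is stable by Lemma \ref{basic}(b). For matrices $A,A'$ put
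\[
\Gamma(A,A')=\av{\pa_A}^*\av{\pa_{A'}}^*-\av{\pa_A\pa_{A'}}^* .
\]
This is bilinear, and Lemma \ref{basic}(c) says that
\begin{equation}\label{pos}
\Gamma(A,A')\ge0\qquad\text{whenever }A,A'\succeq0 .
\end{equation}
Up to additive constants, $H=\pa_A$ and $H'=\pa_{A'}$ for certain matrices $A$ and
$A'$, which we now fix. We have shown that
\begin{equation}\label{step1}
\gamma=\Gamma(A,A')+O(\eta d^{-5}).
\end{equation}

\medskip\noindent
{\em Step 2: $A$ is almost positive semidefinite.}
Let $\bar b_k=b_k/D_k$, and
\[
R_k=N_k-\frac{b_kb_k^T}{D_k}
=\sum_{l\in B}b_k(l)\,(\one_l-\bar b_k)(\one_l-\bar b_k)^T\ \succeq\ 0 .
\]
With $y_1=b_u/\alpha$ and $y_2=b_v/\beta$, the definition of $H$ gives
\[
A=\frac{R_u}{\alpha^2}+\frac{R_v}{\beta^2}
+(1+\epsilon_1)y_1y_1^T+(1+\epsilon_2)y_2y_2^T-y_1y_2^T-y_2y_1^T,
\]
where $\epsilon_1=1/D_u-1/\beta$ and $\epsilon_2=1/D_v-1/\alpha$.

Each $\epsilon_j$ is $O(1/d)$. Their sum is smaller, since
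\[
\epsilon_1+\epsilon_2=\Big(\frac1{D_u}-\frac1\alpha\Big)
+\Big(\frac1{D_v}-\frac1\beta\Big)=O(d^{-2}).
\]
So the matrix
$\left(\begin{smallmatrix}1+\epsilon_1&-1\\-1&1+\epsilon_2\end{smallmatrix}\right)$
has trace at least 1 and determinant $O(d^{-2})$. Its eigenvalues are therefore at
least $-Cd^{-2}$. For a suitable $C$ we conclude that
\[
A+J\succeq R_u/\alpha_u^2,\qquad\text{where } J=Cd^{-4}(b_ub_u^T+b_vb_v^T).
\]
Similarly $A'+J'\succeq R_{u'}/\alpha_{u'}^2$.

Monomials have $\av\Pi^*=O(1)$, and the coefficients of $H$ and $H'$ are
$O(d^{-2})$. So adding $J$ and $J'$ changes $\Gamma(A,A')$ by $O(d^{-6})$. From
(\ref{pos}) and (\ref{step1}) we get
\begin{equation}\label{step2}
\gamma\ge cd^{-4}\,\Gamma(R_u,R_{u'})-C\eta d^{-5}.
\end{equation}
Since $\Gamma(R_u,R_{u'})\ge0$, this proves (c) for $t>1$.

\medskip\noindent
{\em Step 3: common neighbors.}
Assume $t\le1$. Let $l\in B$ be adjacent to both $u$ and $u'$, and put
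$x=\one_l-\bar b_u$ and $y=\one_l-\bar b_{u'}$. The function $g(a)=\av{\pa_a}$ is a
positive semidefinite quadratic form. By (\ref{sizes}), the values $g(\bar b_u)$,
$g(\bar b_{u'})$ and $g(y-x)$ are all $O(d^{-2})$. By Lemma \ref{gap},
$g(\one_l)\ge c/d$. So the triangle inequality for $\sqrt g$ shows that $g(x)$ and
$g(y)$ are both $(1+O(d^{-1/2}))g(\one_l)$.

Lemma \ref{mom}(a), applied to the expansion of $SS'$ used for parts (a) and (b),
gives $\av{\pa_x}^*=(1+O(1/d))g(x)$, and the same for $y$. Together with
(\ref{nil}), it also gives
\[
\av{\pa_x\pa_y}^*=\av{\pa_x\pa_{y-x}}^*=O\big(g(x)\,g(y-x)\big)
=O\big(d^{-2}g(\one_l)\big).
\]
Hence $\Gamma(xx^T,yy^T)\ge g(\one_l)^2/2$. By Lemma \ref{gap}, this is at least
$cd^{-2}$ if $l\in B_0$, and at least $c$ if $l\in B_1$.

Now expand $\Gamma(R_u,R_{u'})$ using the formula for $R_k$ in Step 2. By
(\ref{pos}) all terms are nonnegative, so we may keep only those in which the two
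vertices of $B$ coincide.

If there is no link, the $m$ common neighbors of $u$ and $u'$ all lie in $B_0$, and
we get $\Gamma(R_u,R_{u'})\ge cmd^{-2}$. If there is a link, then $M$ does not
depend on the labeling of the ends, so we may relabel them to make the link $uu'$.
The vertex subdividing it then gives $\Gamma(R_u,R_{u'})\ge c$. In both cases
$\Gamma(R_u,R_{u'})\ge cMd^{-2}$, and (\ref{step2}) completes the proof.
\end{proof}

\section{From correlation to association}\label{Assoc}

We first check that common neighbors imply expansion.

\begin{lemma}\label{codeg}
If $G$ has $n$ vertices and every two of them have at least $m>0$ common
neighbors, then $\lambda(G)\ge m/4$.
\end{lemma}

\begin{proof}
Let $\sum x_k=0$. Averaging over the common neighbors $j$ of each pair $k,l$ gives
\[
n|x|^2=\sum_{k<l}(x_k-x_l)^2
\le\frac2m\sum_{k<l}\ \sum_{j\sim k,l}\big[(x_k-x_j)^2+(x_j-x_l)^2\big].
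\]
Each edge appears at most $2n$ times on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix a set $E_0$ of $k$ edges. Conditioning on the status of some of them gives the
uniform forest of a minor of $G$, obtained by deleting and contracting these edges.
Discard loops, which are never used, and merge parallel edges by adding their
weights. The result is a simple graph $G'$ on $n'\ge n-k$ vertices, with weights in
$[1,(k+1)^2]$.

For large $n$, any two vertices of $G'$ have at least
$\varepsilon n-2k\ge\varepsilon n'/2$ common neighbors. By Lemma \ref{codeg},
Theorem \ref{Exp} applies to $G'$ with $d=n'$ and
$K=\max\{8/\varepsilon,(k+1)^2\}$. So for large $n$, Theorem \ref{Exp} and Lemma
\ref{adj} show that any two edges of $G'$ are negatively correlated.

The same is then true before merging. Parallel edges exclude each other, and when a
merged edge is present, its representative is chosen uniformly and independently of
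everything else. Using (\ref{small}) as well, we see that under every such
conditioning:

\smallskip\noindent
(i) any two of the remaining edges of $E_0$ are negatively correlated;

\smallskip\noindent
(ii) each of them is present with probability at most $2^{-k}$.

\smallskip
Let $\A$ and $\B$ be increasing events determined by disjoint sets $E_1,E_2$ of
remaining edges of $E_0$. We prove that $\Cov(\A,\B)\le0$, simultaneously for all
conditionings, by induction on $|E_1|+|E_2|$. We may assume that both events have
probability strictly between 0 and 1. If $|E_1|=|E_2|=1$, this is (i), so assume
$|E_1|\ge2$.

Among the minimal subsets of $E_1$ that belong to $\A$, choose $T$ to maximize
$\Pr(T\subseteq F)$. Then $T\ne\emptyset$ and $\Pr(\A)\le2^k\Pr(T\subseteq F)$. Pick
$e\in T$ and let $\chi=\one_{\{e\in F\}}$. By (ii),
\[
\Pr(\A\mid\chi=1)\ge\frac{\Pr(T\subseteq F)}{\Pr(\chi=1)}\ge\Pr(\A),
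\]
so $\Cov(\A,\chi)\ge0$. Now
\[
\Cov(\A,\B)=\E\Cov(\A,\B\mid\chi)+\frac{\Cov(\A,\chi)\Cov(\B,\chi)}{\Var\chi}.
\]
By the induction hypothesis, the conditional covariances and $\Cov(\B,\chi)$ are
all nonpositive. So $\Cov(\A,\B)\le0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Gnp}]
The following statements hold with probability tending to 1. All degrees are
$(1+o(1))np$, by Chernoff's bound. Each eigenvalue of the adjacency matrix is
within $O(\sqrt{np\log n})$ of the corresponding eigenvalue of its expectation
\cite[Theorem 1]{ChR}, so the second largest is $o(np)$. Hence
$\lambda(G)\ge(1-o(1))np$, and Theorem \ref{Exp} applies with $d=2np$ and $K=3$.

The number of common neighbors of a given pair of vertices is binomial, with mean
at least $(4-o(1))\log n$. It is below any fixed constant with probability at most
$n^{-4+o(1)}$. So, again with probability tending to 1, every pair has more than
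$C/c$ common neighbors. Now use Theorem \ref{Exp} and Lemma \ref{adj}.
\end{proof}

\section{Final remarks}\label{Remks}

Conjecture \ref{Fconj} remains open for general graphs, and it is easy to say where
the present argument stops. The errors in Section \ref{Ineq} are bounded in
absolute terms, by $O(d^{-6})$ when there is no link, and each common neighbor
contributes a gain of the same order. For edges farther apart we have no gain to
set against these errors, and Theorem \ref{Exp} gives only the factor
$1+O(d^{-4})$. To go further one would want errors that decay with the distance
between the edges as quickly as the covariance does. Sparse random graphs seem the
natural place to try.

\begin{question}
Does $G(n,p)$ satisfy Conjecture \ref{Fconj}, with probability tending to $1$,
when $p=n^{-a}$ for a fixed $a\in[1/2,1)$? Do random $d$-regular graphs, for large
fixed $d$?
\end{question}

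In Theorem \ref{Main} the number of edges is bounded for two reasons. Conditioning
on many edges may destroy expansion, and our choice of an edge positively
correlated with $\A$ used the rarity of individual edges. It would be very
interesting to remove this restriction.

\begin{question}
Under the hypothesis of Theorem \ref{Main}, is the family of all edges of $G$
negatively associated when $n$ is large?
\end{question}

\end{document}
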